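# A short proof of the rounded corner instability for a sign-changing transmission problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a 2D transmission problem between a positive and a negative material, whose interface has a corner rounded at a small scale $\delta$. For critical contrasts, Chesnel, Claeys and Nazarov proved that the solution follows an expansion which oscillates with $\ln\delta$, so that in general it has no limit. We give a shorter proof of their error estimate, with the same hypotheses and the same rate. Their construction of an asymptotic inverse is replaced by a direct estimate in the energy norm, which comes down to a $2\times2$ linear system. The instability and their logarithmic bound for the resolvent follow. We also prove the facts that we use about the limit problems.

## 1 Introduction

Metals at optical frequencies and certain metamaterials are described, when losses are neglected, by a negative permittivity or permeability. Placing such a medium next to a dielectric leads to an operator $-\mathrm{div}(\sigma\nabla\,\cdot)$ in which $\sigma$ changes sign. Corners of the interface concentrate the field, and a real corner is always slightly rounded. It is therefore useful to know whether the field depends on the details of this rounding.

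For a smooth interface, the operator is Fredholm in $\mathrm H^1$ unless the ratio of the two values of $\sigma$ equals $-1$; see [8] for integral equations and [2] for T-coercivity. A corner creates a whole interval of critical ratios, for which oscillating singularities $r^{\pm i\mu}\phi(\theta)$ of infinite energy appear [4, 9]. Using the theory of [11, 14], Bonnet-Ben Dhia, Chesnel and Claeys [3] restored the Fredholm property by adding one of these singularities to a weighted space.

Chesnel, Claeys and Nazarov [6] then studied a corner rounded at scale $\delta$. Their main theorem, [6, Theorem 6.1], justifies a matched expansion whose coefficients oscillate with $\ln\delta$. The corresponding eigenvalue problem is treated in [7]. The proof in [6] follows the method of [13]. The source term is split into two $\delta$-dependent parts, each part is sent to a limit problem, and the solutions are assembled into an approximate inverse. This operator and its defect are estimated in $\delta$-dependent weighted norms, and a Neumann series gives the true inverse.

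In the present article we dispense with this construction. The error estimate can afford a factor $\delta^{-\varepsilon}$, and a bound of this size for the inverse can be proved directly in $\mathrm H^1_0$. Indeed, an approximate solution of the homogeneous equation is close to a multiple of one fixed function for $r>\sqrt\delta$, and to a multiple of another for $r<2\sqrt\delta$. Comparing the two where they overlap shows that both multiples are small.

The expansion and the theorem are those of [6]. The strategy of comparing with solutions of limit problems and then using the matching conditions comes from analysis on manifolds with long necks; see Cappell, Lee and Miller [5] and, closest to our argument, Grieser [10]. Estimates with a small exponential loss in the length of the neck are also familiar there [1, 15], and [12] gives a general treatment of the gluing problem. Our contribution is a short quantitative version of this strategy for the sign-changing problem.

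The paper is organized as follows. Sections 2 and 3 introduce the problem and the two limit geometries. Section 4 contains the estimate of the resolvent. In Section 5 we deduce the error estimate and the instability. Section 6, which does not involve $\delta$, proves the solvability of the limit problems, which [6] uses without reproving it. No result of [6] is used in our proofs.

## 2 Description of the problem

### 2.1 The sharp and the rounded corner

Let $(r,\theta)$ be polar coordinates centred at the origin $O$, and let $\Xi:=\{0<\theta<\pi\}$ be the upper half plane. Fix constants $\sigma_+>0>\sigma_-$ with
$$\kappa_\sigma:=\sigma_-/\sigma_+\in(-1,-1/3).$$
Set $\sigma(\theta):=\sigma_-$ on $(0,\pi/4)$ and $\sigma(\theta):=\sigma_+$ on $(\pi/4,\pi)$.

Let $\Omega$ be a bounded Lipschitz domain which coincides with $\Xi$ in the disk $\{r<2\}$. It is cut in two by a segment of the ray $\theta=\pi/4$, which meets $\partial\Omega$ only at its endpoints $O$ and $O'$. Near $O'$ the boundary is straight and perpendicular to the segment. The coefficient $\sigma^0$ takes the values $\sigma_\pm$ on the two parts of $\Omega$, with $\sigma^0=\sigma(\theta)$ for $r<2$.

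The half plane $\Xi$ is cut in two by a smooth embedded curve. This curve meets $\partial\Xi$ only at its starting point, does so perpendicularly, and follows the ray $\theta=\pi/4$ for $r\ge1$. The coefficient $\sigma^\infty$ takes the values $\sigma_\pm$ on the two parts of $\Xi$, with $\sigma^\infty=\sigma(\theta)$ for $r>1$.

Write $\tau_\delta v(\mathbf x):=v(\mathbf x/\delta)$. For $\delta\in(0,1)$, the rounded corner is described by the coefficient on $\Omega$
$$\sigma^\delta:=\sigma^0\ \text{ for }r>\delta,\qquad \sigma^\delta:=\tau_\delta\sigma^\infty\ \text{ for }r<2. \tag{1}$$

### 2.2 The transmission problem

We write $(\cdot,\cdot)$ for the $\mathrm L^2$ product and $\|\cdot\|_\omega$ for the $\mathrm L^2$ norm on a set $\omega$. A subscript such as $r<\ell$ denotes the corresponding part of the domain. We take $\|v\|_{\mathrm H^1_0(\Omega)}:=\|\nabla v\|_\Omega$, and dual spaces consist of antilinear forms.

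Define $\mathrm A^\delta:\mathrm H^1_0(\Omega)\to\mathrm H^{-1}(\Omega)$ by $\langle\mathrm A^\delta u,v\rangle=(\sigma^\delta\nabla u,\nabla v)$. We study the problem
$$\text{find } u^\delta\in\mathrm H^1_0(\Omega)\ \text{ such that }\ \mathrm A^\delta u^\delta=f. \tag{2}$$

Fix a smooth function $\psi(r)\in[0,1]$, equal to $1$ for $r\le1$ and to $0$ for $r\ge2$. Set $\chi:=1-\psi$, $\psi_\ell:=\tau_\ell\psi$ and $\chi_\ell:=\tau_\ell\chi$. A function vanishing for $r\ge2$ is regarded as defined on both $\Omega$ and $\Xi$.

Two elementary facts will be used throughout. First, $\tau_\delta$ preserves the Dirichlet integral. Second, if $v$ vanishes at $\theta=0$ and $\theta=\pi$, then on each half circle
$$\int_0^\pi r^{-2}|v|^2\,d\theta\le\int_0^\pi|\nabla v|^2\,d\theta. \tag{3}$$
Consequently, multiplication by $\psi_\ell$ or $\chi_\ell$ is bounded, uniformly in $\ell\le1$, for the $\mathrm L^2$ norm of the gradient with any radial weight.

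The letter $c$ denotes positive constants independent of $\delta$ and of the functions being estimated.

## 3 Limit geometries

### 3.1 Outer and inner limit problems

Define $\mu>0$ by
$$\cosh\frac{\pi\mu}2=\frac{1-\kappa_\sigma}{2(1+\kappa_\sigma)}>1,$$
and set
$$\phi(\theta):=c_\phi\frac{\sinh(\mu\theta)}{\sinh(\mu\pi/4)}\ \text{ on }[0,\pi/4],\qquad \phi(\theta):=c_\phi\frac{\sinh(\mu(\pi-\theta))}{\sinh(3\mu\pi/4)}\ \text{ on }[\pi/4,\pi].$$
The value of the real constant $c_\phi\ne0$ plays no role. The functions $r^{\pm i\mu}\phi$ solve $\mathrm{div}(\sigma(\theta)\nabla v)=0$ in $\Xi$, by (24) below. For all $\xi_\pm\in\mathbb C$ and $\ell>0$,
$$c^{-1}(|\xi_+|+|\xi_-|)\le\|\nabla(\xi_+r^{i\mu}\phi+\xi_-r^{-i\mu}\phi)\|_{\ell<r<2\ell}\le c\,(|\xi_+|+|\xi_-|). \tag{4}$$
For $\ell=1$ this follows from linear independence, and a dilation only multiplies $\xi_\pm$ by numbers of modulus one.

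We treat the two limit geometries together, with the following notation.

| | domain $G$ | coefficient $\sigma_G$ | weight $w$ | singularity $s$ |
|---|---|---|---|---|
| outer | $\Omega$ | $\sigma^0$ | $r$ | $\psi\,r^{i\mu}\phi$ |
| inner | $\Xi$ | $\sigma^\infty$ | $(1+r)^{-1}$ | $\chi\,r^{-i\mu}\phi$ |

For $\beta\in\mathbb R$, let $\mathrm W_\beta=\mathrm W_\beta(G)$ be the completion of $\mathscr C_0^\infty(G)$ for the norm $\|w^\beta\nabla v\|_G$. These spaces increase with $\beta$, and $\mathrm W_0(\Omega)=\mathrm H^1_0(\Omega)$. They are the spaces of [6], with equivalent norms:
$$\mathrm W_\beta(\Omega)=\mathring{\mathrm V}^1_\beta(\Omega),\qquad \mathrm W_\beta(\Xi)=\mathring{\mathcal V}^1_{-\beta}(\Xi).$$
Indeed, the undifferentiated terms in the norms of [6] are controlled by (3) and, in $\Omega$, by the Poincaré inequality for $\chi v$.

The operator $L:=-\mathrm{div}(\sigma_G\nabla\,\cdot)$, taken in the sense of distributions, is bounded from $\mathrm W_{-\beta}$ to $\mathrm W_\beta^*$. Its adjoint is $L:\mathrm W_\beta\to\mathrm W_{-\beta}^*$.

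The functions $s$ and $\bar s$ lie in $\mathrm W_\beta$ for all $\beta>0$. By (4), no nontrivial combination of them lies in $\mathrm W_0$. Moreover, $Ls$ and $L\bar s$ are $\mathrm L^2$ functions supported in $\{1\le r\le2\}$, so they lie in every $\mathrm W_\beta^*$.

We work under the two hypotheses of [6].

**Assumption 1.** *For $G=\Omega$ and $\beta\in(0,2)$, $L$ is injective on $\mathbb Cs\oplus\mathrm W_{-\beta}$.*

**Assumption 2.** *The same holds for $G=\Xi$.*

**Proposition 3.1.** *In both geometries, and for every $\beta\in(0,2)$, the operator $L:\mathbb Cs\oplus\mathrm W_{-\beta}\to\mathrm W_\beta^*$ is an isomorphism.*

This proposition is needed to define the terms of the expansion. The outer case is due to [3]. We prove both cases in Section 6.

### 3.2 Homogeneous solutions

**Lemma 3.1.** *In both geometries there is a function $z=\bar s+c_zs+\tilde z$ such that $Lz=0$, $|c_z|=1$, and $\tilde z\in\mathrm W_{-\beta}$ for all $\beta\in(0,2)$. Moreover, for $\beta\in(0,2)$,*
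$$\min_{a\in\mathbb C}\|v-az\|_{\mathrm W_\beta}\le c\,\|Lv\|_{\mathrm W_{-\beta}^*},\qquad\forall v\in\mathrm W_\beta. \tag{5}$$

**Proof:** By Proposition 3.1, there is exactly one solution $z\in\bar s+(\mathbb Cs\oplus\mathrm W_{-\beta})$ of $Lz=0$. It does not depend on $\beta$, because the spaces are nested. Since $L$ is real, $\bar z-\overline{c_z}\,z$ is a solution in $\mathbb Cs\oplus\mathrm W_{-\beta}$, and so it vanishes. Its coefficient of $s$ is $1-|c_z|^2$, whence $|c_z|=1$.

Proposition 3.1 also shows that $L:\mathrm W_{-\beta}\to\mathrm W_\beta^*$ is injective, with closed range of codimension one. Its adjoint $L:\mathrm W_\beta\to\mathrm W_{-\beta}^*$ is therefore onto, with a one-dimensional kernel, which must be $\mathbb Cz$. The open mapping theorem gives (5). $\square$

As in [6], we denote these two solutions by
$$\zeta=\psi\,(r^{-i\mu}+c_\zeta r^{i\mu})\,\phi+\tilde\zeta\ \ \text{in }\Omega,\qquad Z=\chi\,(r^{i\mu}+C_{\mathrm z}r^{-i\mu})\,\phi+\tilde Z\ \ \text{in }\Xi. \tag{6}$$
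Choose $\delta_\star>0$ with $c_\zeta C_{\mathrm z}=\delta_\star^{-2i\mu}$. For $\alpha\in(0,1/2)$, set
$$\mathrm I(\alpha):=\bigcup_{k\in\mathbb Z}\big[\delta_\star e^{(k+\alpha)\pi/\mu},\ \delta_\star e^{(k+1-\alpha)\pi/\mu}\big].$$
Then
$$|1-c_\zeta C_{\mathrm z}\delta^{2i\mu}|=|1-(\delta/\delta_\star)^{2i\mu}|\ge2\sin(\pi\alpha),\qquad\forall\delta\in\mathrm I(\alpha). \tag{7}$$
From now on $\alpha$ is fixed.

## 4 Norm estimate of the resolvent

**Theorem 4.1.** *Under Assumptions 1 and 2, there is $\delta_0\in(0,1/8)$ such that $\mathrm A^\delta$ is an isomorphism for all $\delta\in(0,\delta_0]\cap\mathrm I(\alpha)$. For every $\varepsilon\in(0,2)$ there is $c>0$ such that, for all these $\delta$,*
$$\|u\|_{\mathrm H^1_0(\Omega)}\le c\,\delta^{-\varepsilon}\,\|\mathrm A^\delta u\|_{\mathrm H^{-1}(\Omega)},\qquad\forall u\in\mathrm H^1_0(\Omega). \tag{8}$$

**Proof:** Let $\delta\in\mathrm I(\alpha)$ with $\delta<1/8$, and let $u\in\mathrm H^1_0(\Omega)$. Put
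$$M:=\|u\|_{\mathrm H^1_0(\Omega)},\qquad N:=\|\mathrm A^\delta u\|_{\mathrm H^{-1}(\Omega)},\qquad E:=\delta^{-\varepsilon/2}N+\delta^{\varepsilon/2}M.$$

*Step 1. Comparison with $\zeta$ and $Z$.* The coefficients $\sigma^0$ and $\sigma^\delta$ differ only where $r\le\delta$. Hence, for $v\in\mathscr C_0^\infty(\Omega)$,
$$|(\sigma^0\nabla u,\nabla v)|\le N\|\nabla v\|_\Omega+cM\|\nabla v\|_{r<\delta}\le c\,(N+\delta^\varepsilon M)\,\|v\|_{\mathrm W_{-\varepsilon}(\Omega)}.$$
Next, set $U:=\tau_{1/\delta}(\psi u)\in\mathrm W_0(\Xi)$. For $V\in\mathscr C_0^\infty(\Xi)$ and $v:=\tau_\delta V$, (1) and the product rule give
$$(\sigma^\infty\nabla U,\nabla V)=\langle\mathrm A^\delta u,\psi v\rangle+\int_{1<r<2}\sigma^\delta\,\nabla\psi\cdot(u\nabla\bar v-\bar v\nabla u)\,d\mathbf x.$$
By (3), it follows that
$$|(\sigma^\infty\nabla U,\nabla V)|\le cN\|\nabla V\|_\Xi+cM\|\nabla V\|_{r>1/\delta}\le c\,(N+\delta^\varepsilon M)\,\|V\|_{\mathrm W_{-\varepsilon}(\Xi)}.$$
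Estimate (5), with $\beta=\varepsilon$, now provides $a,b\in\mathbb C$ such that
$$\|r^\varepsilon\nabla(u-a\zeta)\|_\Omega+\|(1+r)^{-\varepsilon}\nabla(U-bZ)\|_\Xi\le c\,(N+\delta^\varepsilon M).$$
The first weight is at least $\delta^{\varepsilon/2}$ for $r>\sqrt\delta$. The second is at least $3^{-\varepsilon}\delta^{\varepsilon/2}$ for $r<2/\sqrt\delta$. Since $\psi=1$ for $r<2\sqrt\delta$, scaling back yields
$$\|\nabla(u-a\zeta)\|_{r>\sqrt\delta}+\|\nabla(u-b\,\tau_\delta Z)\|_{r<2\sqrt\delta}\le cE. \tag{9}$$

*Step 2. Matching.* On the half annulus $Q:=\{\sqrt\delta<r<2\sqrt\delta\}$, both estimates in (9) apply, so $\|\nabla(a\zeta-b\,\tau_\delta Z)\|_Q\le cE$. On $Q$, (6) reads
$$a\zeta-b\,\tau_\delta Z=(ac_\zeta-b\delta^{-i\mu})\,r^{i\mu}\phi+(a-bC_{\mathrm z}\delta^{i\mu})\,r^{-i\mu}\phi+a\tilde\zeta-b\,\tau_\delta\tilde Z.$$
Since $\tilde\zeta$ and $\tilde Z$ lie in $\mathrm W_{-\varepsilon}$, we have $\|\nabla\tilde\zeta\|_Q+\|\nabla(\tau_\delta\tilde Z)\|_Q\le c\,\delta^{\varepsilon/2}$. Thus (4) gives
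$$|ac_\zeta-b\delta^{-i\mu}|+|a-bC_{\mathrm z}\delta^{i\mu}|\le cE+c\,\delta^{\varepsilon/2}(|a|+|b|).$$
The $2\times2$ matrix acting on $(a,b)$ on the left has entries of modulus one and determinant $\delta^{-i\mu}(1-c_\zeta C_{\mathrm z}\delta^{2i\mu})$. By (7), its inverse is uniformly bounded. For small $\delta$ we conclude that $|a|+|b|\le cE$.

*Step 3. Absorption.* Summing (4) over dyadic half annuli, we find
$$\|\nabla\zeta\|_{r>\sqrt\delta}+\|\nabla(\tau_\delta Z)\|_{r<2\sqrt\delta}\le c\,|\ln\delta|^{1/2}.$$
Together with (9) and Step 2, this gives
$$M\le c\,|\ln\delta|^{1/2}\big(\delta^{-\varepsilon/2}N+\delta^{\varepsilon/2}M\big).$$
For $\delta$ below some threshold $\delta(\varepsilon)<1/8$, the last term can be absorbed, and (8) follows.

Set $\delta_0:=\delta(1)$. For any other $\varepsilon$, the remaining range $\delta(\varepsilon)<\delta\le\delta_0$ is covered by the estimate for $\varepsilon=1$, after increasing $c$. Finally, $\mathrm A^\delta$ is self-adjoint and bounded below, so it is an isomorphism. $\square$

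## 5 First order asymptotics

### 5.1 Construction of the expansion

Let $\beta\in(0,2)$ and $f\in\mathrm W_\beta(\Omega)^*\subset\mathrm H^{-1}(\Omega)$. In this section, $\|f\|$ denotes the norm of $\mathrm W_\beta(\Omega)^*$, and $\delta\in(0,\delta_0]\cap\mathrm I(\alpha)$. Proposition 3.1 provides a solution of $Lu^0=f$ in $\Omega$ with
$$u^0=c^0\,\psi\,r^{i\mu}\phi+\tilde u^0,\qquad |c^0|+\|\tilde u^0\|_{\mathrm W_{-\beta}(\Omega)}\le c\,\|f\|. \tag{10}$$
Set
$$a=a(\delta):=\frac{c^0C_{\mathrm z}\delta^{2i\mu}}{1-(\delta/\delta_\star)^{2i\mu}},\qquad b=b(\delta):=\frac{c^0\delta^{i\mu}}{1-(\delta/\delta_\star)^{2i\mu}}. \tag{11}$$
By (7), $|c^0|/2\le|a|=|b|\le c\,|c^0|$. These numbers solve the matching equations
$$c^0+ac_\zeta=b\delta^{-i\mu},\qquad a=bC_{\mathrm z}\delta^{i\mu}. \tag{12}$$
The approximation introduced in [6, (48)–(49)], where $b$ is called $A(\delta)$, is
$$\check u^\delta:=\chi_\delta\,u_{\rm ext}+\psi\,u_{\rm in}-\chi_\delta\psi\,m\ \in\mathrm H^1_0(\Omega), \tag{13}$$
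with
$$u_{\rm ext}:=u^0+a\zeta,\qquad u_{\rm in}:=b\,\tau_\delta Z,\qquad m:=(b\delta^{-i\mu}r^{i\mu}+ar^{-i\mu})\,\phi.$$

Put $p:=\tilde u^0+a\tilde\zeta$ and $q:=b\,\tau_\delta\tilde Z$. By (6), (10) and (12), we have $u_{\rm ext}=\psi m+p$ and $u_{\rm in}=\chi_\delta m+q$. Therefore
$$\check u^\delta=\psi\,u_{\rm in}+\chi_\delta\,p=\chi_\delta\,u_{\rm ext}+\psi\,q=\chi_\delta\psi\,m+\chi_\delta\,p+\psi\,q. \tag{14}$$
Since $p$ and $b\tilde Z$ are bounded by $c\,\|f\|$ in $\mathrm W_{-\beta}$,
$$\|\nabla p\|_{r<2\delta}+\|\nabla q\|_{r>1/4}\le c\,\delta^\beta\|f\|. \tag{15}$$

### 5.2 Error estimate

We compute the residual on two overlapping regions.

For $r<1$, we have $\check u^\delta=u_{\rm in}+\chi_\delta p$. There, $\mathrm{div}(\sigma^\delta\nabla u_{\rm in})=0$ and $-\mathrm{div}(\sigma^0\nabla p)=f$. Also, $\sigma^\delta=\sigma^0$ wherever $\chi_\delta\neq0$. So, for $v\in\mathscr C_0^\infty(\Omega)$ supported in $\{r<1\}$,
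$$\langle f-\mathrm A^\delta\check u^\delta,v\rangle=(\sigma^0\nabla(\psi_\delta p),\nabla v). \tag{16}$$
For $r>2\delta$, we have $\check u^\delta=u_{\rm ext}+\psi q$ and $\sigma^\delta=\sigma^0$. So, for $v\in\mathscr C_0^\infty(\Omega)$ supported in $\{r>2\delta\}$,
$$\langle f-\mathrm A^\delta\check u^\delta,v\rangle=-(\sigma^0\nabla(\psi q),\nabla v). \tag{17}$$
Given any $v\in\mathscr C_0^\infty(\Omega)$, apply (16) to $\psi_{1/4}v$ and (17) to $\chi_{1/4}v$. With (3) and (15), we obtain
$$\|f-\mathrm A^\delta\check u^\delta\|_{\mathrm H^{-1}(\Omega)}\le c\,\delta^\beta\|f\|. \tag{18}$$
This leads to the main theorem of [6].

**Theorem 5.1.** *Let $\alpha\in(0,1/2)$, $\beta\in(0,2)$ and $f\in\mathrm W_\beta(\Omega)^*=\mathring{\mathrm V}^1_\beta(\Omega)^*$. Under Assumptions 1 and 2, there is $\delta_0>0$ such that Problem (2) has a unique solution $u^\delta$ for every $\delta\in(0,\delta_0]\cap\mathrm I(\alpha)$. For each $\varepsilon\in(0,\beta)$ there is $c>0$, independent of $\delta$ and $f$, such that*
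$$\|u^\delta-\check u^\delta\|_{\mathrm H^1_0(\Omega)}\le c\,\delta^{\beta-\varepsilon}\,\|f\|_{\mathrm W_\beta(\Omega)^*},\qquad\forall\delta\in(0,\delta_0]\cap\mathrm I(\alpha). \tag{19}$$

**Proof:** Unique solvability is part of Theorem 4.1. Apply (8) to $u^\delta-\check u^\delta$ and use (18). $\square$

### 5.3 Conclusion

**Corollary 5.1.** *As $\delta\to0$ in $\mathrm I(\alpha)$, we have $u^\delta-u^0-a(\delta)\zeta\to0$ in $\mathrm L^2(\Omega)$. If $c^0\ne0$, then $\|u^\delta\|_{\mathrm H^1_0(\Omega)}$ is of exact order $|\ln\delta|^{1/2}$, and $u^\delta$ has no limit in $\mathrm L^2(\Omega)$.*

**Proof:** By (14), $\check u^\delta-u_{\rm ext}=\psi q-\psi_\delta u_{\rm ext}$. The last term tends to zero in $\mathrm L^2(\Omega)$, because $u^0,\zeta\in\mathrm L^2(\Omega)$ and $a$ is bounded. By (3), $\|\psi q\|_\Omega\le|b|\,\delta\,\|r\nabla\tilde Z\|_\Xi\to0$. With (19), this proves the first assertion.

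In the last expression of (14), $\chi_\delta p+\psi q$ is bounded by $c\,\|f\|$ in $\mathrm H^1_0(\Omega)$. Summing (4) over dyadic half annuli for the term $\chi_\delta\psi m$, and using (19), we get
$$c^{-1}|c^0|\,|\ln\delta|^{1/2}-c\,\|f\|\le\|u^\delta\|_{\mathrm H^1_0(\Omega)}\le c\,|\ln\delta|^{1/2}\|f\|. \tag{20}$$

Finally, take $\vartheta\in[\alpha,1-\alpha]$ and $\delta_k:=\delta_\star e^{(\vartheta-k)\pi/\mu}$. By (11) and the first assertion, as $k\to+\infty$,
$$u^{\delta_k}\to u^0+\frac{c^0\,\overline{c_\zeta}}{e^{-2i\pi\vartheta}-1}\,\zeta\quad\text{in }\mathrm L^2(\Omega).$$
If $c^0\neq0$, different values of $\vartheta$ give different limits. $\square$

The case $c^0\ne0$ does occur: the source term $f=Ls$ gives $c^0=1$.

**Remark 5.1.** The logarithmic bound of [6, Theorem 5.1], an intermediate step there, is a consequence here. Suppose that $|\langle g,v\rangle|\le\|(r+\delta)^\beta\nabla v\|_\Omega$ for all $v\in\mathrm H^1_0(\Omega)$. By (3),
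$$\|\psi_\delta g\|_{\mathrm H^{-1}(\Omega)}\le c\,\delta^\beta,\qquad\|\chi_\delta g\|_{\mathrm W_\beta(\Omega)^*}\le c.$$
Apply (8), with $\varepsilon=\beta$, to the first part and (20) to the second. This gives $\|(\mathrm A^\delta)^{-1}g\|_{\mathrm H^1_0(\Omega)}\le c\,|\ln\delta|^{1/2}$.

## 6 Solvability in the limit geometries

It remains to prove Proposition 3.1. The tools are classical: Kondratiev's method [11], applied to this operator in [3], and the reflections of [2].

Set $t:=\ln r$ if $G=\Omega$, and $t:=-\ln r$ if $G=\Xi$. This change of variables preserves the form $(\sigma_G\nabla u,\nabla v)$ and maps $G\cap\{t<0\}$ onto the left half of the strip $S:=\mathbb R\times(0,\pi)$. There, $\sigma_G=\sigma(\theta)$ and $w$ is comparable to $e^t$. Also, $s=e^{i\mu t}\phi$ for $t<-1$. On $S$, we write $L$ for $-\mathrm{div}(\sigma(\theta)\nabla\,\cdot)$.

We shall use twice that the quadratic form
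$$\mathcal Q(X,Y):=\sigma_+X^2-2|\sigma_-|XY+|\sigma_-|Y^2 \tag{21}$$
is positive definite, because $|\sigma_-|<\sigma_+$.

### 6.1 The symbol

The transform $\hat v(\lambda):=\int_{\mathbb R}e^{-\lambda t}v(t,\cdot)\,dt$ turns $L$ into
$$\mathscr L(\lambda):\mathrm H^1_0(0,\pi)\to\mathrm H^{-1}(0,\pi),\qquad\mathscr L(\lambda)\varphi:=-(\sigma\varphi')'-\lambda^2\sigma\varphi. \tag{22}$$
Set $\|\varphi\|_\lambda^2:=\|\varphi'\|_{(0,\pi)}^2+|\lambda|^2\|\varphi\|_{(0,\pi)}^2$, and let $\|\cdot\|_{\lambda,*}$ be the dual norm.

**Lemma 6.1.** *In $\{|\Re e\,\lambda|<2\}$, the inverse $\mathscr L(\lambda)^{-1}$ is holomorphic except for simple poles at $\pm i\mu$, whose residues take values in $\mathbb C\phi$. For $\beta\in(0,2)$, the estimate*
$$\|\varphi\|_\lambda\le c\,\|\mathscr L(\lambda)\varphi\|_{\lambda,*} \tag{23}$$
*holds on the lines $\Re e\,\lambda=\pm\beta$, and for all large $|\lambda|$ between them.*

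**Proof:** Let $y_\lambda$ solve $(\sigma y')'+\lambda^2\sigma y=0$ with $y(0)=0$ and $y'(0)=1$. Solving on $(0,\pi/4)$ and then on $(\pi/4,\pi)$, we find
$$\begin{aligned}y_\lambda(\pi)&=\frac1\lambda\Big(\sin\frac{\pi\lambda}4\cos\frac{3\pi\lambda}4+\kappa_\sigma\cos\frac{\pi\lambda}4\sin\frac{3\pi\lambda}4\Big)\\&=(1+\kappa_\sigma)\,\frac{\sin(\pi\lambda/2)}\lambda\Big(\cos\frac{\pi\lambda}2-\cosh\frac{\pi\mu}2\Big).\end{aligned} \tag{24}$$
For $|\Re e\,\lambda|<2$, the only zeros are $\pm i\mu$. They are simple, and $y_{\pm i\mu}\in\mathbb C\phi$.

Write a given element of $\mathrm H^{-1}(0,\pi)$ as $k'$, with $k\in\mathrm L^2(0,\pi)$ of mean zero. Let $(\varphi_\lambda,\xi_\lambda)$ solve
$$\sigma\varphi'=\xi-k,\qquad\xi'=-\lambda^2\sigma\varphi,\qquad\varphi(0)=\xi(0)=0.$$
The operator $k\mapsto\varphi_\lambda\in\mathrm H^1(0,\pi)$ is bounded and entire in $\lambda$, and
$$\mathscr L(\lambda)^{-1}k'=\varphi_\lambda-\frac{\varphi_\lambda(\pi)}{y_\lambda(\pi)}\,y_\lambda.$$
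This proves the first assertion, and also (23) on bounded parts of the two lines.

For large $|\lambda|$, define $T\varphi\in\mathrm H^1_0(0,\pi)$ by
$$T\varphi:=\varphi\ \text{ on }(\pi/4,\pi),\qquad T\varphi(\theta):=-\varphi(\theta)+\frac{8\theta}\pi\,\varphi(\pi/2-\theta)\ \text{ on }(0,\pi/4).$$
Then $\|T\varphi\|_\lambda\le c\,\|\varphi\|_\lambda$. Let $X$ and $Y$ be the norms $\|\varphi\|_\lambda$ computed on $(\pi/4,\pi)$ and on $(0,\pi/4)$. Since $-\lambda^2=|\lambda|^2-2\lambda\,\Re e\,\lambda$ and $8\theta/\pi\le2$ on $(0,\pi/4)$, the Cauchy–Schwarz inequality gives
$$\Re e\,\langle\mathscr L(\lambda)\varphi,T\varphi\rangle\ge\mathcal Q(X,Y)-c\,|\lambda|^{-1}\|\varphi\|_\lambda^2.$$
This implies (23) for large $|\lambda|$. $\square$

### 6.2 Proof of Proposition 3.1

Fix $\beta\in(0,2)$ and a smooth function $\eta_0(t)$, equal to $1$ for $t\le-2$ and to $0$ for $t\ge-1$.

*Step 1. If $v\in\mathrm W_\beta$ and $Lv=0$, then $v\in\mathbb C\bar s\oplus\mathbb Cs\oplus\mathrm W_{-\beta}$.*

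On $S$, the function $g:=L(\eta_0v)=-\sigma(2\eta_0'\partial_tv+\eta_0''v)$ is square integrable and compactly supported in $t$. So $\hat g$ is entire, and bounded in $\mathrm L^2(0,\pi)$ for $|\Re e\,\lambda|\le\beta$. Since $e^{\beta t}\eta_0v\in\mathrm H^1_0(S)$,
$$\eta_0v=\frac1{2i\pi}\int_{\Re e\,\lambda=-\beta}e^{\lambda t}\,\mathscr L(\lambda)^{-1}\hat g(\lambda)\,d\lambda.$$
By (23), $\mathscr L(\lambda)^{-1}\hat g(\lambda)$ is $O(|\lambda|^{-1})$ in the norm $\|\cdot\|_\lambda$, hence $O(|\lambda|^{-2})$ in $\mathrm L^2(0,\pi)$. We may therefore move the line of integration to $\Re e\,\lambda=\beta$. The residues are multiples of $e^{\pm i\mu t}\phi$. By Plancherel's theorem, the new integral $v_1$ satisfies $e^{-\beta t}v_1\in\mathrm H^1_0(S)$. This proves the claim.

*Step 2. The following estimate holds:*
$$\|v\|_{\mathrm W_{-\beta}}\le c\,\|Lv\|_{\mathrm W_\beta^*},\qquad\forall v\in\mathrm W_{-\beta}. \tag{25}$$

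First let $v\in\mathscr C_0^\infty(G)$ be supported in $\{t\le-1\}$. Cutting off test functions in $\{-1<t<0\}$, we have
$$|\langle Lv,\tilde v\rangle|\le c\,\|Lv\|_{\mathrm W_\beta^*}\|e^{\beta t}\nabla\tilde v\|_S,\qquad\forall\tilde v\in\mathscr C_0^\infty(S).$$
By the Riesz theorem, $Lv=\mathrm{div}\,F$ on $S$ with $\|e^{-\beta t}F\|_S\le c\,\|Lv\|_{\mathrm W_\beta^*}$. On the line $\Re e\,\lambda=\beta$, this gives $\|\mathscr L(\lambda)\hat v\|_{\lambda,*}\le\|\hat F(\lambda)\|_{(0,\pi)}$. Then (23) and Plancherel's theorem yield (25).

Next let $v\in\mathscr C_0^\infty(G)$ be supported in a small disk centred at a point $\mathbf x_0$ of the compact set $K:=\overline G\cap\{t\ge-2\}$. On this disk, $w$ is comparable to $1$. If $\mathbf x_0$ is not on the interface, testing $Lv$ with $v$ gives (25).

If $\mathbf x_0$ is on the interface, choose orthonormal coordinates centred at $\mathbf x_0$ in which the interface is $x_1=h(x_2)$, with $h'(0)=0$. When $\mathbf x_0\in\partial G$, the perpendicularity hypotheses allow $G$ to be locally $\{x_2>0\}$. The reflection $\Phi(\mathbf x):=(2h(x_2)-x_1,x_2)$ fixes the interface, exchanges its two sides and preserves area. It satisfies $\|D\Phi\|\le1+2|h'|$. Test $Lv$ with
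$$Tv:=v\ \text{ where }\sigma_G>0,\qquad Tv:=-v+2\,v\circ\Phi\ \text{ where }\sigma_G<0.$$
If $X$ and $Y$ are the $\mathrm L^2$ norms of $\nabla v$ on these two sides, then
$$\Re e\,\langle Lv,Tv\rangle\ge\mathcal Q(X,Y)-4|\sigma_-|\,(\sup|h'|)\,XY.$$
Since $\|\nabla(Tv)\|_G\le c\,\|\nabla v\|_G$, we obtain (25) when the disk is small enough.

Now cover $K$ by finitely many such disks, and complete $\eta_0$ to a smooth partition of unity $\eta_0,\dots,\eta_J$ subordinate to this cover. Applying the preceding cases to each $\eta_jv$, and using density, we get
$$\|v\|_{\mathrm W_{-\beta}}\le c\,\|Lv\|_{\mathrm W_\beta^*}+c\sum_j\|[L,\eta_j]v\|_{\mathrm W_\beta^*},\qquad\forall v\in\mathrm W_{-\beta}. \tag{26}$$
The commutator $[L,\eta_j]$ is given by the form
$$(u,v)\mapsto\int_G\sigma_G\nabla\eta_j\cdot(u\nabla\bar v-\bar v\nabla u)\,d\mathbf x.$$
Each of its two terms contains an undifferentiated factor, and $\nabla\eta_j$ is supported in $K$. By Rellich's theorem, the commutators are compact from $\mathrm W_{-\beta}$ to $\mathrm W_\beta^*$.

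If (25) failed, there would be unit vectors $v_n\in\mathrm W_{-\beta}$ with $Lv_n\to0$. Since $L$ is injective on $\mathrm W_{-\beta}$, a subsequence would converge weakly to $0$. This contradicts (26).

*Step 3. Surjectivity.*

By (25), $L(\mathrm W_{-\beta})$ is closed in $\mathrm W_\beta^*$. Its codimension is the dimension of the kernel of $L$ in $\mathrm W_\beta$. By Step 1 and the injectivity of $L$ on $\mathbb Cs\oplus\mathrm W_{-\beta}$, this dimension is at most one. The same injectivity shows that $Ls\notin L(\mathrm W_{-\beta})$. Hence $L$ maps $\mathbb Cs\oplus\mathrm W_{-\beta}$ onto $\mathrm W_\beta^*$. Being bounded and bijective, it is an isomorphism. $\square$

**Remark 6.1.** Step 1 does not use Assumptions 1 and 2, and it shows that the kernel of $L$ in $\mathbb Cs\oplus\mathrm W_{-\beta}$ is the same for all $\beta\in(0,2)$. It is therefore enough to make each assumption for one value of $\beta$.
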